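\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\newtheorem{stp}[teo]{}
\numberwithin{equation}{teo}

\newcommand{\Oc}{\mathcal O}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Ec}{\mathcal E}
\newcommand{\m}{\mathfrak m}
\newcommand{\IP}{\mathbb P}
\newcommand{\ox}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Abel maps through products of blocks]
{Abel maps of Gorenstein curves through products of blocks}
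\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caporaso, Coelho and Esteves showed that the Abel maps $A$ and $A_P$ of a
Gorenstein curve $X$ contract its separating lines, embed the rest, and
preserve the arithmetic genus. We give a short proof, in which stability
plays no role. Both maps factor through an embedded copy of the product of
the blocks of $X$ of positive genus, where the image of $X$ is a union of
coordinate axes. We also give short proofs that the sheaves involved are
quasistable and that $A(X)$ embeds in Seshadri's moduli scheme.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected, reduced, projective curve of arithmetic genus $g>0$
over an algebraically closed field $k$, of arbitrary characteristic. When $X$
is smooth, sending a point $Q$ to its ideal sheaf $\m_Q$ embeds $X$ in its
Picard scheme. Altman and Kleiman \cite{AK} proved the same for integral
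curves, the target being now the scheme $J_X$ of simple, torsion-free,
rank-1 sheaves.

On a reducible curve this recipe can fail, because the ideal of a separating
node is not simple. Caporaso and Esteves \cite{CE} dealt with such nodes on
stable curves by means of line bundles called twisters. Caporaso, Coelho and
Esteves \cite{CCE} then defined, for every Gorenstein curve $X$ and every
nonsingular point $P\in X$, twisted Abel maps
$$
A\colon X\lra J^1_X\qquad\text{and}\qquad A_P\colon X\lra J^0_X.
$$
Their main result, \cite{CCE} Thm.~6.3, is our Theorem~\ref{main}. It says
that these maps contract each maximal tree of separating lines to an ordinary
singularity with independent tangents, that they are embeddings elsewhere,
and that their images have genus $g$.

The proof in \cite{CCE} follows the twisters through an induction on spines.
It then establishes quasistability, using a lemma from \cite{CE}, so as to
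land in one of the complete moduli schemes of \cite{E01}. Further inductions
give the embedding property, the fibers and the genus. Melo, Rapagnetta and
Viviani later extended the construction, and for the description of the
fibers and the image they refer to that same proof; see \cite{MRV}
Thm.~D(iv) and the comments after it.

Our proof is as follows. Cut $X$ at its separating nodes, and call the pieces
blocks. Each block $Y$ is the image of a retraction $r_Y\colon X\to Y$.
Together these give a map
$$
\rho=(r_Y)\colon X\lra\Pi:=\prod_{Y\not\cong\IP^1}Y.
$$
We show in Theorem~\ref{factor} that $A$ and $A_P$ are both equal to $\rho$
followed by an embedding of $\Pi$ in $J_X$. This rests on two observations.
First, $\Hom(\m_Q,\Oc_Y)=k$ for each point $Q$ of a block $Y\not\cong\IP^1$,
which embeds $Y$ in $J_Y$ with no appeal to stability or properness. Second,
changing the tail by which one twists at a node merely translates the Abel
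map, so the twisters can be chosen to suit whichever block is being examined.
The main theorem thus becomes a statement about $\rho$, whose image is a
union of coordinate axes of $\Pi$.

For completeness we also reprove the accompanying results of \cite{CCE}.
Quasistability (Thms.~4.8 and 5.4 there) comes from a count on the tree of
blocks. The embedding of $A(X)$ in Seshadri's scheme $U_X(1)$ (Thm.~7.2 there)
was deduced from the results of \cite{E09} on theta divisors; we construct a
left inverse instead.

Several ingredients are due to others, although we prove them here. The
product decomposition of Lemma~\ref{glue} is \cite{E09} Prop.~3.2. Blocks are
the separating blocks of \cite{MRV}. The blockwise description of Abel maps
goes back to \cite{CCE} Lemma~4.6 and serves as a definition in \cite{MRV}
Thm.~D(ii); for treelike curves, Esteves and Rocha \cite{ER} write down the
formula of our Lemma~\ref{formula} in defining their decomposable Abel maps.
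Lemma~\ref{hom} is Serre dual to the absence of base points of $\omega_Y$,
which is due to Catanese \cite{Cat}; the second half of its proof adapts an
argument in \cite{CCE} Prop.~3.3. The method of Proposition~\ref{block} is
that of \cite{AK} \S5. Our contribution is the shorter route through these
facts, together with the arguments of the last two sections.

One further comment: in \cite{CCE} the properties of $A$ are derived from those
of $A_P$ by taking $P$ outside all small tails. Such a point need not exist
if the dualizing sheaf is not ample. For instance, join two elliptic curves
through a line, and at each node declare small the tail containing the line.
Our proof does not need such a point.

The paper is arranged as follows. Section~2 introduces $J_X$ and the blocks,
and Section~3 treats a single block. In Section~4 we factor the twisted Abel
maps, and in Section~5 we finish the proof of the main theorem. Sections~6
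and~7, which are not needed for it, deal with quasistability and with
$U_X(1)$.

\section{Compactified Jacobians and blocks}

Schemes are locally of finite type over $k$, and points are closed. Thus a
morphism from a reduced scheme is determined by its values on points. An
\emph{embedding} is a locally closed immersion; if its source is complete, it
is a closed immersion into any separated open subscheme containing its image.
A \emph{curve} $Y$ is reduced, projective and of pure dimension~1, and its
genus is $g_Y:=1-\chi(\Oc_Y)$.

\emph{From now on $X$ is a connected Gorenstein curve of genus $g$, with
dualizing sheaf $\omega$, and $P$ is a nonsingular point of $X$.}

\begin{stp}\label{jac}
(\emph{Simple sheaves})
By a \emph{family} on a connected curve $Y$ over a scheme $T$ we mean a
$T$-flat coherent sheaf on $Y\times T$ whose fibers are torsion-free, of
rank~1 on every component. A fiber $I$ has degree $\chi(I)-\chi(\Oc_Y)$, and
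is \emph{simple} if $\End(I)=k$. Families of simple sheaves, up to tensoring
with line bundles from $T$, are represented by a scheme $J_Y=\coprod J_Y^d$,
where $d$ is the degree; see \cite{E01} Thm.~B.

Tensoring with a line bundle is an automorphism of $J_X$. So is
$I\mapsto I^*:=\mathcal Hom(I,\Oc_X)$. Indeed, on a Gorenstein curve
$I^{**}=I$ and $\mathcal Ext^1(I,\Oc_X)=0$, and by this vanishing the dual of
a family is flat and commutes with base change; see \cite{AK} (1.10).
\end{stp}

\begin{stp}\label{blocks}
(\emph{Tails and blocks})
A \emph{subcurve} $W\subseteq X$ is a reduced union of irreducible
components. Put $W':=\ol{X-W}$, and let $\delta_W$ be the length of the
scheme $W\cap W'$. A \emph{tail} is a subcurve $Z$ with $\delta_Z=1$. The
point $N_Z:=Z\cap Z'$ is an ordinary node, because $X$ is Gorenstein
(\cite{Cat} Prop.~1.10). It is called a \emph{separating node}, and $Z$ and
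$Z'$ are the tails attached to it.

Normalize $X$ at all its separating nodes. The connected components of the
result are the \emph{blocks} of $X$. They are the vertices of a connected
graph $\Gamma$ whose edges are the separating nodes. Every edge disconnects
$\Gamma$, so $\Gamma$ is a tree. In particular, blocks are subcurves of $X$,
and their genera add up to $g$.

Let $Y$ be a block. Each connected component $Z$ of $Y'$ is a tail, and $N_Z$
is a nonsingular point of $Y$. Collapsing each such $Z$ to $N_Z$ defines a
morphism
$$
r_Y\colon X\lra Y.
$$
It is the identity on $Y$, and is constant on every connected subcurve having
no component in $Y$.

A block has no tails of its own. Indeed, suppose $Z$ is a tail of $Y$,
attached at $N$. Then $N$ is singular on $Y$, so $N\notin Y'$. Hence
$r_Y^{-1}(Z)$ is a tail of $X$ attached at $N$. So $N$ is a separating node
and lies on a second block, a contradiction.
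\end{stp}

\begin{lema}\label{glue}
A torsion-free, rank-$1$ sheaf on $X$ is simple if and only if it is
invertible at the separating nodes and its restrictions to the blocks are
simple. Restriction is an isomorphism $u\colon J_X\to\prod_YJ_Y$.
\end{lema}

\begin{proof}
A sheaf that is not invertible at a separating node is isomorphic there to
the maximal ideal. It is then a direct sum of sheaves on the two tails, and is
not simple. Suppose $I$ is invertible at these nodes. An endomorphism of
$I|_Y$ extends to $I$ by a scalar on each connected component of $Y'$, and an
endomorphism of $I$ that is scalar on each block is scalar. This proves the
first statement.

By flatness, a family of simple sheaves on $X$ is invertible along
$N\times T$ for each separating node $N$. So is any family on a block through
$N$, since $N$ is nonsingular on it. Thus a family of simple sheaves on $X$
amounts to such families $\Ic_Y$ on the blocks, with an isomorphism between
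the two line bundles on each $N\times T$. Locally on $T$ these isomorphisms
exist. As $\Gamma$ is a tree, any two choices of them differ by multiplying
the $\Ic_Y$ by units of $\Oc_T$. So $u$ is an isomorphism of Zariski sheaves.
\end{proof}

\section{Abel maps of blocks}

In this section $Y$ is a block. The ideal sheaf in $\Oc_Y$ of a point $Q\in Y$
is denoted by $\m_{Q,Y}$.

\begin{lema}\label{hom}
If $Y\not\cong\IP^1$, then $\Hom(\m_{Q,Y},\Oc_Y)=k$ for every $Q\in Y$.
\end{lema}

\begin{proof}
Put $\m:=\m_{Q,Y}$. A homomorphism $\m\to\Oc_Y$ is multiplication by a
rational function $h$, regular off $Q$.

Suppose $h\m\subseteq\m$. Then $h$ lies in the finite-dimensional algebra
$\End(\m)$, so it is algebraic over $k$, hence constant on each irreducible
component. If $h\notin k$, some $e\in k[h]$ equals $1$ on a proper subcurve
$Z$ and $0$ on $\ol{Y-Z}$. Writing $f=ef+(1-e)f$ for $f\in\m$, we see that
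$\m$ lies in the sum of the ideals of these two subcurves. So they meet in
the reduced point $Q$, and $Z$ is a tail of $Y$, which is impossible. Thus
$h\in k$.

Suppose $h\m\not\subseteq\m$. Then $hf=1$ for some germ $f\in\m$ at $Q$, and
$f$ generates $\m$ there, since $x=(hx)f$. So $Q$ is nonsingular, and $h$ is a
morphism $Y\to\IP^1$ whose fiber over $\infty$ is the reduced point $Q$.
Therefore $h$ is an isomorphism on the irreducible component $L$ through $Q$,
and is constant on each connected component $Z$ of $\ol{Y-L}$. The scheme
$Z\cap L$ lies in a fiber of $h|_L$, so any such $Z$ would be a tail of $Y$.
Hence $Y=L\cong\IP^1$, contrary to the hypothesis.
\end{proof}

It follows that $\m_{Q,Y}$ is always simple. So the ideal $\Ic_\Delta$ of the
diagonal of $Y\times Y$ defines a morphism
$$
\alpha_Y\colon Y\lra J_Y^{-1};\qquad Q\mapsto[\m_{Q,Y}],
$$
which is constant if $Y\cong\IP^1$.

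\begin{prop}\label{block}
If $Y\not\cong\IP^1$, then $\alpha_Y$ is an embedding.
\end{prop}

\begin{proof}
Let $\Uc$ be a universal family over $J:=J_Y^{-1}$. By \cite{EGA} 7.7.8--7.7.9
(see also \cite{AK} (1.1)), there is a coherent sheaf $H$ on $J$ such that
$$
\Hom_T(t^*H,M)=\Hom_{Y\times T}(\Uc_T,\Oc_Y\boxtimes M),
$$
functorially in $t\colon T\to J$ and in the quasi-coherent sheaf $M$ on $T$.
Replace $J$ by the open subscheme where the fibers of $H$ have dimension at
most~1; it contains $\alpha_Y(Y)$ by Lemma~\ref{hom}. Now $H$ is locally
generated by one element, so $\IP(H)\to J$ is a closed embedding.

The tautological quotient on $\IP(H)$ corresponds to a homomorphism
$\varphi\colon\Uc_{\IP(H)}\to\Oc_Y\boxtimes\Oc(1)$. Let $V\subseteq\IP(H)$ be
the open subscheme over which the cokernel of $\varphi$ has finite support in
each fiber, and $j\colon V\to J$ the resulting embedding. Over $V$ the map
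$\varphi$ is injective on fibers, since these are torsion-free of rank~1. So
$\varphi$ is injective there, with flat cokernel of length~1 in each fiber. It
therefore identifies $\Uc_V\ox\Oc(-1)$ with the ideal of the graph of a
morphism $q\colon V\to Y$, and $\alpha_Yq=j$.

Conversely, the inclusion $\Ic_\Delta\subset\Oc_{Y\times Y}$ is injective on
fibers, so it defines $s\colon Y\to V$ with $js=\alpha_Y$ and $qs=1_Y$. Then
$jsq=j$, whence $sq=1_V$. So $s$ is an isomorphism, and $\alpha_Y=js$ is an
embedding.
\end{proof}

\section{Twisted Abel maps}

\begin{stp}\label{def}
(\emph{The maps $A_P$ and $A$})
For a tail $Z$ attached at $N$, the \emph{twister} $\Oc_X(Z)$ is the line
bundle restricting to $\Oc_Z(-N)$ and $\Oc_{Z'}(N)$. Its inverse $\Oc_X(-Z)$
is isomorphic to $\Oc_X(Z')$.

A \emph{selection} is a set $\Sc$ consisting of one of the two tails at each
separating node. Given $\Sc$ and $Q\in X$, let $\Nc_Q$ be the ideal sheaf of
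$Q$ in $X$, unless $Q=N_Z$ for some $Z\in\Sc$. In that case let $\Nc_Q$ be the
line bundle restricting to $\Oc_Z(-Q)$ and $\Oc_{Z'}$. Put
$$
\Fc^{\Sc}_Q:=\Nc_Q\ox\bigotimes_{Z\in\Sc,\ Z\ni Q}\Oc_X(-Z).
$$
This sheaf has degree $-1$ and is invertible at the separating nodes.

Two selections are used in \cite{CCE}. The first, $\Sc_P$, consists of the
tails not containing $P$. The second, $\Sc_{\rm sm}$, takes at each node the
tail of smaller genus, ties being broken arbitrarily; its members are the
\emph{small tails}. The Abel maps of \cite{CCE} 4.5 and 5.2 are
$A_P(Q):=[\Ic_Q]$ and $A(Q):=[\Ic^1_Q]$, where
$$
\Ic_Q:=\Fc_Q^{\Sc_P}\ox\Oc_X(P)\qquad\text{and}\qquad
\Ic^1_Q:=(\Fc_Q^{\Sc_{\rm sm}})^*.
$$
\end{stp}

\begin{lema}\label{formula}
Let $\Sc$ be a selection and $Q\in X$.
\begin{enumerate}
\item Replacing a tail $Z\in\Sc$ by $Z'$ tensors $\Fc_Q^\Sc$ with $\Oc_X(Z)$.
\item For each block $Y$ we have
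$$
\Fc_Q^\Sc|_Y\cong\m_{r_Y(Q),Y}\ox\Oc_Y(D_Y),
$$
where $D_Y$ is the sum of the separating nodes on $Y$ whose selected tail
contains $Y$. In particular, $D_Y$ does not depend on $Q$.
\end{enumerate}
\end{lema}

\begin{proof}
Put $N:=N_Z$. If $Q\in Z-N$, the replacement removes a factor $\Oc_X(-Z)$. If
$Q\in Z'-N$, it adds a factor $\Oc_X(-Z')\cong\Oc_X(Z)$. If $Q=N$, it replaces
$\Nc_Q\ox\Oc_X(-Z)$, whose restrictions are $\Oc_Z$ and $\Oc_{Z'}(-N)$, by the
line bundle with restrictions $\Oc_Z(-N)$ and $\Oc_{Z'}$. This proves~(1).

Such a replacement also tensors $\Oc_Y(D_Y)$ with $\Oc_X(Z)|_Y$. So it is
enough to prove (2) for one selection. Select the tails not containing $Y$;
then $D_Y=0$. If $Q\notin Y'$, no selected tail contains $Q$, and $\Fc_Q^\Sc$
is the ideal of $Q$. If $Q\in Y'$, then $\Nc_Q|_Y$ is trivial, and the only
selected tail that contains $Q$ and meets $Y$ is the connected component $Z$
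of $Y'$ through $Q$. Hence $\Fc_Q^\Sc|_Y\cong\Oc_Y(-N_Z)$, and $N_Z=r_Y(Q)$.
\end{proof}

\begin{teo}\label{factor}
Let $\Pi$ be the product of the blocks $Y\not\cong\IP^1$, and
$\rho\colon X\to\Pi$ the morphism with components $r_Y$. Let $B=A$ or
$B=A_P$. Then $B=\iota\circ\rho$ for an embedding $\iota\colon\Pi\to J_X$. In
particular, $B$ is a morphism.
\end{teo}

\begin{proof}
Fix a selection $\Sc$. For each block $Y\not\cong\IP^1$, translating
$\alpha_Y$ by $D_Y$ gives an embedding $Y\to J_Y$, by
Proposition~\ref{block}. For each block $Y\cong\IP^1$, take the inclusion of
the point $[\Oc_Y(-1)\ox\Oc_Y(D_Y)]$ in $J_Y$. The product of these maps is an
embedding $\iota_\Sc\colon\Pi\to\prod_YJ_Y\cong J_X$. By Lemmas~\ref{glue}
and~\ref{formula}, the sheaf $\Fc_Q^\Sc$ is simple and its class is
$\iota_\Sc(\rho(Q))$. Now compose $\iota_{\Sc_P}$ with translation by $P$, or
$\iota_{\Sc_{\rm sm}}$ with duality.
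\end{proof}

\section{Fibers and images of the Abel maps}

\begin{defn}
A \emph{separating line} is a component $L\cong\IP^1$ of $X$ that meets $L'$
only at separating nodes; in other words, it is a block isomorphic to $\IP^1$.
A \emph{separating tree of lines} is a connected union of separating lines.
\end{defn}

A block of genus 0 is isomorphic to $\IP^1$, by Riemann--Roch and
Lemma~\ref{hom} applied at a nonsingular point. So the separating trees of
lines are also the connected unions of blocks (the spines of \cite{CCE}) that
have genus~0.

\begin{teo}[Caporaso--Coelho--Esteves]\label{main}
Suppose $g>0$. Let $B=A$ or $B=A_P$, and put $\wt X:=B(X)$.
\begin{enumerate}
\item If $S$ is the union of the separating lines, then $B$ is an embedding
on each connected component of $S'$.
\item Distinct points $Q_1,Q_2\in X$ have the same image under $B$ if and only
if some separating tree of lines contains both.
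\item Let $L$ be a maximal separating tree of lines, with $B(L)=\{R\}$ and
$L\cap L'=\{N_1,\dots,N_\delta\}$. Then $R$ is an ordinary $\delta$-fold point
of $\wt X$. Its tangent lines are linearly independent, and are the images of
the differentials $d_{N_i}B\colon T_{X,N_i}\to T_{J_X,R}$.
\item $\wt X$ is a curve of arithmetic genus $g$.
\end{enumerate}
\end{teo}

\begin{proof}
By Theorem~\ref{factor} we may replace $B$ by the morphism of projective
schemes $\rho\colon X\to\Pi$. It contracts each separating line. It maps every
other block $Y$ isomorphically onto an \emph{axis} of $\Pi$, that is, a
subscheme obtained by fixing all coordinates except the one in $Y$.

We begin with (2). Separating trees of lines are contracted, being connected.
Conversely, join $Q_1$ to $Q_2$ by a shortest chain of blocks
$Y_0,\dots,Y_m$. Put $M_0:=Q_1$, $M_{m+1}:=Q_2$ and $M_i:=Y_{i-1}\cap Y_i$ for
$1\le i\le m$. Then
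\begin{equation}\label{chain}
r_{Y_i}(Q_1)=M_i\neq M_{i+1}=r_{Y_i}(Q_2)\qquad\text{for }i=0,\dots,m,
\end{equation}
the middle inequality holding by minimality. So $\rho(Q_1)=\rho(Q_2)$ forces
every $Y_i$ to be a separating line.

For (1), let $W$ be a connected component of $S'$. Its blocks are factors of
$\Pi$ and span a subtree of $\Gamma$, so $\rho|_W$ is injective by
\eqref{chain}. For $Q\in W$, the space $T_{W,Q}$ is the direct sum of the
$T_{Y,Q}$ over the one or two blocks $Y\subseteq W$ through $Q$, and the
$d_Qr_Y$ are the projections. So $\rho|_W$ is also injective on tangent
vectors, and is a closed embedding.

For (3), let $Y_i$ be the block through $N_i$ that is not in $L$. The $Y_i$
are distinct because $\Gamma$ is a tree, and are factors of $\Pi$ because $L$
is maximal. By (2), only points of $L$ map to $R$. So, near $R$, the curve
$\wt X$ is the union of the axes $\rho(Y_1),\dots,\rho(Y_\delta)$. If $t_i$ is
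a local parameter of $Y_i$ at its nonsingular point $N_i$, this gives
$$
\widehat\Oc_{\wt X,R}=k[[t_1,\dots,t_\delta]]/(t_it_j:i\neq j).
$$
Moreover, $d_{N_i}\rho$ kills $T_{L,N_i}$ and maps $T_{Y_i,N_i}$ onto the
tangent line of the $i$th axis.

For (4), list all the blocks as $Y_1,\dots,Y_n$, so that
$Y_1\not\cong\IP^1$ and each $X_j:=Y_1\cup\dots\cup Y_j$ is connected. Let
$j>1$. If $Y_j\cong\IP^1$, then $\rho(X_j)=\rho(X_{j-1})$. Otherwise
$\rho(X_{j-1})$ lies in a fiber of the projection $\Pi\to Y_j$, of which
$\rho(Y_j)$ is a section, so these two curves meet in a single reduced point.
In both cases $g_{\rho(X_j)}=g_{\rho(X_{j-1})}+g_{Y_j}$. Hence $\wt X$ has
genus $\sum g_{Y_j}=g$.
\end{proof}

\section{Quasistability}

\begin{stp}\label{ss}
(\emph{Semistability in degrees $0$ and $1$})
Let $I$ be a torsion-free, rank-1 sheaf on $X$ and $W$ a proper subcurve. Let
$I_W$ be $I|_W$ modulo torsion, and put
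$$
\deg_WI:=\chi(I_W)-\chi(\Oc_W),\qquad \beta_W(I):=\deg_WI+\delta_W/2.
$$
The curve $X$ is \emph{G-stable} if $\omega$ is ample. In that case put
$w_W:=\deg_W\omega/(2g-2)$, so that $0<w_W<1$. By adjunction,
$\deg_Z\omega=2g_Z-1$ for a tail $Z$. So a small tail has $w_Z\le1/2$, with
equality exactly when $g_Z=g/2$.

A sheaf $I$ of degree 0 is \emph{semistable} if $\beta_W(I)\ge0$ for all $W$.
On a G-stable curve, a sheaf $I$ of degree 1 is \emph{semistable} if
$\beta_W(I)\ge w_W$ for all $W$. A semistable sheaf is \emph{stable} if these
inequalities are all strict, and \emph{$P$-quasistable} if they are strict
whenever $P\in W$. The simple sheaves of degree $d$ that are semistable
(resp.\ $P$-quasistable) form an open subscheme $J_X^{d,ss}$
(resp.\ $J_X^{d,P}$) of $J_X$; see \cite{E01} Prop.~34.
\end{stp}

\begin{lema}\label{root}
If $X$ is G-stable, then some nonsingular point lies on no small tail, and at
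most one small tail has genus $g/2$.
\end{lema}

\begin{proof}
Orient each edge of $\Gamma$ toward its small tail. The tree then has a
source, that is, a block $Y$ such that the connected components of $Y'$ are
small. Any other tail not containing $Y$ lies properly inside one of these, so
it has $w<1/2$ and is small too. Thus the small tails are those not containing
$Y$, and they all miss a general point of $Y$. Any two of them are nested or
disjoint. So two distinct ones cannot both have $w=1/2$, as $w$ is strictly
increasing and they do not cover $X$.
\end{proof}

\begin{teo}\label{qs}
The following statements hold.
\begin{enumerate}
\item $A_P(X)\subseteq J_X^{0,P}$.
\item If $X$ is G-stable, then $\beta_W(\Ic_Q^1)\ge w_W$ for every $Q\in X$
and every proper subcurve $W$, with equality if and only if $W$ is a small
tail of genus $g/2$. In particular $A(X)\subseteq J_X^{1,ss}$, and
$A(X)\subseteq J_X^{1,P}$ if $P$ lies on no small tail.
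\end{enumerate}
\end{teo}

\begin{proof}
In (2) we may take $P$ on no small tail, by Lemma~\ref{root}, so that
$\Sc_{\rm sm}=\Sc_P$. For this selection, $D_Y=0$ if $P\in Y$ and
$D_Y=r_Y(P)$ otherwise. So Lemma~\ref{formula} gives
\begin{equation}\label{explicit}
\Ic_Q|_Y\cong\m_{r_Y(Q),Y}\ox\Oc_Y(r_Y(P)),\qquad
\Ic^1_Q|_Y\cong\m_{r_Y(Q),Y}^*\ox\Oc_Y(-D_Y).
\end{equation}
Both $\beta_W$ and $w_W$ are additive over the connected components of $W$,
and at most one small tail has genus $g/2$. So we may assume $W$ is connected.

Let $W_Y$ be the union of the components of $W$ lying in the block $Y$. The
blocks with $W_Y\neq\emptyset$ span a subtree $\Gamma_W$, say with $m$
vertices. For a sheaf $I$ invertible at the separating nodes,
$\deg_WI=\sum\deg_{W_Y}(I|_Y)$. We will use the following remark.
\begin{itemize}
\item[$(*)$] Fix $R\in X$ and a block containing $R$. For every vertex $Y$ of
$\Gamma_W$, except possibly the one nearest to that block, $r_Y(R)$ is an edge
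of $\Gamma_W$. It is thus a point of $W_Y$ that is nonsingular on $Y$.
\end{itemize}

Let $Y_0$ be the vertex of $\Gamma_W$ nearest to the block of $P$. Put
$\epsilon:=1$ if $W$ is a union of blocks, and $\epsilon:=0$ otherwise. Put
$\eta:=1$ if $P\notin Y_0$ and $r_{Y_0}(P)\in W_{Y_0}$, and $\eta:=0$
otherwise. If $\eta=1$, then $r_{Y_0}(P)$ is a separating node in $W\cap W'$,
and $W$ lies in the tail $Z\in\Sc_P$ attached to it. If $\epsilon=0$, then
some $W_Y$ is a proper subcurve of $Y$. As $Y$ has no tails, $W_Y$ meets the
rest of $Y$ in a scheme of length at least 2, which contains no separating
node. Therefore
\begin{equation}\label{delta}
\delta_W\ge2(1-\epsilon)+\eta.
\end{equation}

We prove (1). By \eqref{explicit}, each vertex $Y$ contributes at least $-1$
to $\deg_W\Ic_Q$, and at least $0$ if $r_Y(P)\in W_Y$. By $(*)$, the latter
holds for all $Y\ne Y_0$. If it holds for $Y_0$ too, as it does when $P\in W$,
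then $\beta_W(\Ic_Q)\geq\delta_W/2>0$. If not, then $\epsilon=0$, and
$\beta_W(\Ic_Q)\ge0$ by \eqref{delta}.

We prove (2). For $R\in Y$, the sheaf $\m_{R,Y}^*$ contains $\Oc_Y$ with
colength~1. So its degree on $W_Y$ is nonnegative, and equals 1 if $W_Y=Y$ or
if $R$ is a point of $W_Y$ nonsingular on $Y$. By $(*)$, the sheaves
$\m^*_{r_Y(Q),Y}$ contribute at least $m-1+\epsilon$ to $\deg_W\Ic_Q^1$, while
the divisors $D_Y$ subtract exactly $m-1+\eta$. With \eqref{delta}, this gives
$$
\beta_W(\Ic_Q^1)\ge(\epsilon-\eta)+(1-\epsilon)+\eta/2=1-\eta/2.
$$
If $\eta=0$, the right side exceeds $w_W$. If $\eta=1$, it is
$1/2\ge w_Z\ge w_W$, and equality throughout forces $W=Z$ and $g_Z=g/2$.
Conversely, $\Ic_Q^1$ has degree 0 on every block of a small tail $Z$, by
\eqref{explicit}, so $\beta_Z(\Ic^1_Q)=1/2$.
\end{proof}

\section{The map to Seshadri's moduli scheme}

\emph{In this section $X$ is G-stable.}

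\begin{stp}\label{sesh}
(\emph{Seshadri's scheme})
A semistable sheaf $I$ of degree 1 has a graded sheaf $\Gr(I)$, the direct sum
of its Jordan--H\"older factors. If $I$ is stable, then $\Gr(I)=I$. If $Z$ is
the only proper subcurve with $\beta_Z(I)=w_Z$, the factors are $I_Z$ and the
kernel of $I\to I_Z$. Sheaves with isomorphic graded sheaves are
\emph{S-equivalent}.

The S-equivalence classes are the points of a projective scheme $U_X(1)$,
which corepresents families of semistable sheaves of degree~1. In particular
there is a morphism $\Phi\colon J_X^{1,ss}\to U_X(1)$. We need the following
features of the construction (\cite{Ses} Thm.~15, p.~155; it is recalled in
the proof of \cite{E09} Prop.~4.3). There are an open subscheme $\Sigma$ of a
Quot scheme, an action of a special linear group $G$ on $\Sigma$, and a
$G$-linearized family $\Ec$ of semistable sheaves over $\Sigma$, of which
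every family of semistable sheaves of degree 1 is locally a pullback. The
induced map $\pi\colon\Sigma\to U_X(1)$ is a good quotient. Thus closed
invariant subsets have closed images, and for each open $V\subseteq U_X(1)$,
invariant morphisms on $\pi^{-1}(V)$ descend to $V$.
\end{stp}

We would like to invert $\Phi$ by restricting sheaves to the blocks. However,
$\Ec$ need not be invertible at the separating nodes, so its restrictions need
not be flat. We use a norm along $r_Y$ instead.

\begin{lema}\label{norm}
Let $Y$ be a block. To each family $\Ic$ on $X$ over a scheme $T$ one can
attach a family $\Nm_Y(\Ic)$ on $Y$ that agrees with $\Ic$ on
$(Y-Y')\times T$, compatibly with isomorphisms and base change. For a simple
sheaf $I$ on $X$,
$$
\Nm_Y(I)\cong I|_Y\ox\Oc_Y\Big(\sum_Z\big(\chi(I|_Z)-1\big)N_Z\Big),
$$
where $Z$ runs through the connected components of $Y'$.
\end{lema}

\begin{proof}
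The complex $C:=R(r_Y\times1_T)_*\Ic$ has coherent cohomology, and is computed
locally by a bounded \v Cech complex of $T$-flat modules. So it commutes with
base change, and its derived restriction to each $Y\times t$ is bounded. Let
$Y^\circ$ be the nonsingular locus of $Y$. Since $Y^\circ$ is regular, the
derived restriction of $C$ to each point of $Y^\circ\times T$ is bounded as
well. So $C$ is perfect on $Y^\circ\times T$, and has there a determinant line
bundle, compatible with isomorphisms and base change \cite{KM}.

The open sets $Y^\circ$ and $Y-Y'$ cover $Y$. Over the second, $C=\Ic$. Over
their intersection $\Ic$ is a line bundle, so $\det C=\Ic$. Define
$\Nm_Y(\Ic)$ by gluing $\det C$ to $\Ic$.

If $I$ is simple, the kernel of $I\to I|_Y$ is
$\bigoplus_ZI|_Z\ox\Oc_Z(-N_Z)$. The derived image of the summand indexed by
$Z$ is supported at $N_Z$ and has Euler characteristic $\chi(I|_Z)-1$. The
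formula follows, since determinants are multiplicative in exact sequences and
the skyscraper sheaf at $N_Z$ has determinant $\Oc(N_Z)$, with its usual
trivialization off $N_Z$.
\end{proof}

\begin{teo}[Caporaso--Coelho--Esteves]\label{coarse}
The map $\Phi\circ A$ does not depend on the choice of small tails, and $\Phi$
restricts to a closed embedding on $A(X)$.
\end{teo}

\begin{proof}
Let $Q\in X$ and $I:=\Ic_Q^1$. If no tail has genus $g/2$, there is no choice
to make, and $I$ is stable by Theorem~\ref{qs}. Otherwise there is a single
small tail $Z$ of genus $g/2$, by Lemma~\ref{root}, and Theorem~\ref{qs} gives
$$
\Gr(I)=I|_Z\oplus\big(I|_{Z'}\ox\Oc_{Z'}(-N_Z)\big).
$$
Choosing $Z'$ instead turns $I$ into $I':=I\ox\Oc_X(-Z)$, by
Lemma~\ref{formula}(1). Then $\Gr(I)=I|_Z\oplus I'|_{Z'}$, an expression
symmetric in the two choices. This proves the first statement.

In either case, a sheaf $K$ that is S-equivalent to $I$ is isomorphic to $I$
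off the separating nodes. These are nonsingular points of the blocks, so each
$\Nm_Y(K)$ is the product of $I|_Y$ and a line bundle, and hence is simple.

The locus $F\subseteq\Sigma$ where some $\Nm_Y(\Ec)$ has a nonsimple fiber is
invariant, and is closed by semicontinuity of $\dim\End$. So
$V:=U_X(1)-\pi(F)$ is open, and we have just seen that it contains
$\Phi(A(X))$. The families $\Nm_Y(\Ec)$ define an invariant morphism on
$\pi^{-1}(V)$, which descends to
$$
\Psi\colon V\lra\prod_YJ_Y.
$$
By Lemma~\ref{formula}(2), the Euler characteristic of $\Ic^1_Q$ on any given
tail is independent of $Q$. So Lemma~\ref{norm} shows that, on the reduced
scheme $A(X)$, the map $\Psi\circ\Phi$ is the isomorphism $u$ of
Lemma~\ref{glue} followed by a fixed translation. Hence $\Phi|_{A(X)}$ is a
monomorphism. Its source and target are projective, so it is a closed
embedding.
\end{proof}

\end{document}
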